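\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
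\newcommand{\cW}{\mathcal{W}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\hypothesis}[1]{\begin{center}\fcolorbox{black}{black!10}{%
  \parbox{0.8\textwidth}{\textbf{Hypothesis.} \emph{#1}}}\end{center}}

\title[Crossed $S$-matrices and strange duality]{Crossed $S$-matrices and strange duality for Prym varieties of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove strange duality for anti-invariant vector bundles on a double cover of curves, in every rank and at every level. For \'etale covers this is the anti-invariant level-rank duality formulated by Baier, Bolognesi, Martens and Pauly, who proved it at level one. We also treat ramified covers, where a level one duality is due to Zelaci. The crossed $S$-matrix which counts the theta functions is reduced to a submatrix of an ordinary $S$-matrix, and the duality pairing degenerates to the corresponding blocks of an untwisted pairing.
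\end{abstract}

\maketitle

On a smooth projective complex curve, the theta functions of level $k$ for $\SL_r$ are dual to the theta functions of level $r$ for $\GL_k$. This strange duality was proved at level one by Beauville, Narasimhan and Ramanan \cite{BNR}, and in general by Belkale \cite{Bel1,Bel2} and by Marian and Oprea \cite{MO}. Its version with marked points goes back to Nakanishi and Tsuchiya \cite{NT} in genus zero and was established in every genus by Oudompheng \cite{Ou}.

Now let $Y\to X$ be a double cover with involution $\sigma$. The bundles $E$ on $Y$ with $\sigma^*E\simeq E^*$ have moduli spaces which generalize the Prym variety. Zelaci studied these spaces, related their theta functions to twisted conformal blocks \cite{Ze1}, and obtained a duality at level one for alternating bundles \cite{Ze2}. For \'etale covers, Baier, Bolognesi, Martens and Pauly \cite{BBMP} formulated a level-rank duality at all levels. They proved it at level one, and showed at every level that the duality map is flat. To our knowledge, whether this map is always an isomorphism has remained open.

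In this article we show that it is, for every cover, \'etale or ramified. More precisely, let $\cS$ be a component of the stack of anti-invariant bundles of rank $r$ with fixed determinant, and let $\cU$ be the stack of anti-invariant bundles of rank $k$ with values in $K_Y$. Theorem~\ref{thm:main} states that the Pfaffian of the cohomology of a tensor product induces an isomorphism
\[
  H^0(\cU,\cM)^*\xrightarrow{\ \sim\ }H^0(\cS,\cL),
\]
where $\cL$ and $\cM$ are the Pfaffian line bundles, of levels $k$ and $r$.

The strategy has a parallel in the work of Lacabanne \cite{La} on the crossed $S$-matrices of Deshpande \cite{De}. There, a twisted matrix is found as a block in the $S$-matrix of an ordinary braided category, and it inherits its invertibility from the non-degeneracy of that category. A similar pattern, with the untwisted theory in place of the equivariantization used in \cite{La}, appears twice here. By Deshpande and Mukhopadhyay \cite{DM}, twisted conformal blocks are counted by a crossed $S$-matrix. We first express the relevant column through a submatrix of the ordinary $S$-matrix. This bounds $h^0(\cS,\cL)$ by a sum of untwisted Verlinde numbers of genus zero, over an explicit set of labels. We then show that the pairing itself, on a degenerate cover, contains one block of the untwisted pairing for each of these labels.

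Three other ingredients are adapted from the untwisted setting. Degeneration to nodal curves was used by Abe \cite{Abe} for symplectic bundles. The constancy of the rank follows Belkale \cite{Bel2}, and is in \cite{BBMP} for \'etale covers. The comparison of fixed and varying determinants follows Donagi and Tu \cite{DT}.

Section~\ref{sec:hermitian} defines the stacks and the pairing. Section~\ref{sec:crossed} contains the reduction of the crossed $S$-matrix and the upper bound on $h^0(\cS,\cL)$. In Section~\ref{sec:degenerate} we find a cover for which the rank of the pairing reaches this bound. In Section~\ref{sec:duality} we extend this to all covers, deduce the duality, and give some examples.

\section{Hermitian bundles and the Pfaffian pairing}
\label{sec:hermitian}

\subsection{Notations}

We work over $\C$. All the dimensions and ranks below are unchanged by extension of algebraically closed fields, so we may also apply our statements to geometric generic fibres.

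Let $\pi\colon Y\to X$ be a double cover of smooth connected projective curves, with involution $\sigma$. We denote by $g$ the genus of $X$ and by $2n$ the number of fixed points of $\sigma$, and we suppose that $q=g-1+n$ is positive. We fix a point $y\in Y$ with $\sigma y\neq y$, a formal coordinate $t$ at $y$, and we set $x=\pi(y)$.

The Prym variety $P$ is the identity component of the kernel of the norm $\Nm\colon\Pic(Y)\to\Pic(X)$. It has dimension $q$. Let $\Theta$ be the restriction to $P$ of the principal polarization of the Jacobian of $Y$. We recall the following from \cite{Mu2}. If $n>0$, then $\ker\Nm=P$ and $\chi(\Theta)=2^g$. If $n=0$, then $\ker\Nm$ has a second component, which contains $\cO(\sigma y-y)$, and $\chi(\Theta)=2^{g-1}$.

\subsection{Hermitian bundles}

\begin{definition}
Let $\Lambda$ be a $\sigma$-linearized line bundle on $Y$. A $\Lambda$-hermitian bundle is a vector bundle $E$ on $Y$ with a perfect pairing $E\otimes\sigma^*E\to\Lambda$ which is equivariant, $\sigma$ acting on the source by exchanging the factors. We denote by $\cU_r(\Lambda)$ the stack of such bundles of rank $r$.
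\end{definition}

For $\varepsilon=\pm1$, let $\cO^\varepsilon$ and $K^\varepsilon$ be the bundles $\cO_Y$ and $K_Y$ with their natural linearizations multiplied by $\varepsilon$. The $\cO^\varepsilon$-hermitian bundles are the $\sigma$-symmetric and $\sigma$-alternating anti-invariant bundles of \cite{Ze1}. Their fibres at the fixed points carry $\varepsilon$-symmetric forms, whereas those of a $K^\varepsilon$-hermitian bundle carry $(-\varepsilon)$-symmetric forms. A line bundle admits an $\cO^+$-hermitian structure if and only if it lies in $\ker\Nm$.

\hypothesis{We fix $r,k\geq1$ and $\varepsilon=\pm1$, and we set $\cU=\cU_k(K^\varepsilon)$. If $n>0$, we require $r$ to be even when $\varepsilon=-1$ and $k$ to be even when $\varepsilon=1$.}

The parity condition only says that $\cU_r(\cO^\varepsilon)$ and $\cU$ are non-empty.

For $E\in\cU_r(\cO^\varepsilon)$, let $\tilde\cS(E)$ be the stack of pairs $(E',\delta)$, with $E'\in\cU_r(\cO^\varepsilon)$ and $\delta\colon\det E'\to\det E$ an isometry. Let $\cS(E)$ be the connected component of $(E,\mathrm{id})$. If $\varepsilon=-1$, then at each fixed point $\delta$ identifies the Pfaffians of the two alternating forms up to a sign, so that $(E',\delta)$ has a \emph{sign vector} in $\{\pm1\}^{2n}$.

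The substack of $\tilde\cS(E)$ with a given sign vector, or the whole of $\tilde\cS(E)$ if $\varepsilon=1$, is empty or is the stack of torsors under a parahoric form of $\SL_r$ over $X$, see \cite{Ze1}. By Heinloth \cite[Theorems 1--3]{He}, such a stack is smooth and connected, its regular functions are constant, and its Picard group is torsion-free.

Suppose that $\sigma$ acts trivially on the fibres of $\Lambda$ at the fixed points. Then $\Lambda$ descends to $X$ and, the norm being surjective, $\Lambda\simeq L\otimes\sigma^*L$ equivariantly for some line bundle $L$. The substitution $(E,F)\mapsto(E\otimes L,F\otimes L^{-1})$ does not change $E\otimes F$. We use this in two ways. If $n=0$, we take $\Lambda=\cO^-$ to reduce to $\varepsilon=1$, which we assume from now on in the \'etale case. Next, taking $\Lambda=K^-$ if $n>0$ and $\Lambda=K^+$ if $n=0$, we can exchange the roles of $E$ and $F$. This replaces
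\begin{equation}\label{eq:swap}
  (r,k,\varepsilon)\quad\text{by}\quad(k,r,\varepsilon'),\qquad\text{where }\varepsilon' n=-\varepsilon n .
\end{equation}

Finally, we name two bundles in $\cU_r(\cO^\varepsilon)$. The first is $E_0=\cO_Y^r$ with a constant $\varepsilon$-symmetric form $J$. The second, $E_1$, is obtained from $E_0$ by requiring the first coordinate to vanish at $y$ and by making the dual modification at $\sigma y$. We set $\cS_d=\cS(E_d)$ for $d\in\{0,1\}$.

\subsection{The Pfaffian}
\label{sec:pfaffian}

Let $E\in\cU_r(\cO^\varepsilon)$ and $F\in\cU$. The trace map gives $\cN=\pi_*(E\otimes F)$ a non-degenerate symmetric form with values in $K_X$. We recall the construction of its Pfaffian, see \cite[\S7]{LS} and \cite[\S4.2]{BD}.

The space $H$ of sections of $\cN$ on the punctured formal disc at $x$ is a quadratic space for the residue form. It has two maximal isotropic subspaces: the space $H_+$ of sections regular at $x$, and $H_{\mathrm{out}}=\Gamma(X\setminus x,\cN)$. Let $\fF$ be the Fock module of the Clifford algebra of $H$, generated by a vector $\Omega$ killed by $H_+$. The quotient $\fF/H_{\mathrm{out}}\fF$ is a line. The Pfaffian line is
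\[
  \Pf(E\otimes F)=\Hom(\C\Omega,\fF/H_{\mathrm{out}}\fF),
\]
and $\theta(E,F)$ is the class of the obvious map. The construction works in families and commutes with base change. The square of $(\Pf,\theta)$ is the inverse of the determinant of the cohomology of $E\otimes F$, with its canonical section.

Passing from $E_0$ to $E_1$ replaces $H_+$ by a subspace $H'_+$ with $H'_+/(H_+\cap H'_+)\simeq F_y^*$. The new vacuum line is obtained from $\C\Omega$ by Clifford multiplication by $\det F_y^*$. Hence, as $F$ varies in $\cU$,
\begin{equation}\label{eq:hecke}
\begin{gathered}
  \Pf(E_1\otimes F)\simeq\Pf(E_0\otimes F)\otimes\det F_y,\\
  h^0(E_1\otimes F)\equiv h^0(E_0\otimes F)+k\pmod 2.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:product}
The line bundle $\Pf$ on $\cS(E)\times\cU$ is of the form $\cL\boxtimes\cM_E$.
\end{lemma}

\begin{proof}
As in the untwisted case, the determinant of the cohomology of a tensor product is an external product once the determinant of the first factor is fixed. Therefore $\Pf$ differs from an external product by the line bundle of a $\mu_2$-torsor. The properties recalled above give $H^1(\cS(E),\mu_2)=0$, so this torsor comes from $\cU$.
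\end{proof}

We will see that $H^0(\cS(E),\cL)$ is finite dimensional. Thus $\theta$ is a tensor
\[
  \theta\in H^0(\cS(E),\cL)\otimes H^0(\cU,\cM_E).
\]
Its rank is the dimension of the span of the sections $\theta_F=\theta(\,\cdot\,,F)$, for $F\in\cU$. We denote this rank by $\rho_d$ when $E=E_d$.

\subsection{Connected components}

We call \emph{twist} of $\cS(E)$ a stack $\cS(E\otimes L)$ with $L\in P$. A twist does not change the pairing, since it can be compensated on $\cU$. Choose a point in each component of $\ker\Nm$, a bundle $E$ with this determinant, and let $\cR$ be the disjoint union of the corresponding stacks $\tilde\cS(E)$.

\begin{lemma}\label{lem:components}
Every $\cS(E)$ is a twist of $\cS_0$ or of $\cS_1$. Moreover:
\begin{enumerate}
\item if $n=0$, then $\cR$ consists of one twist of $\cS_0$ and one twist of $\cS_1$;
\item if $n>0$ and $\varepsilon=1$, then $\cR$ is a twist of both $\cS_0$ and $\cS_1$;
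\item if $n>0$ and $\varepsilon=-1$, then $\cR$ consists of $2^{2n-1}$ twists of $\cS_0$ and $2^{2n-1}$ twists of $\cS_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $P$ is divisible, a twist moves the determinant to any point of its component in $\ker\Nm$. As $\det E_1=\cO(\sigma y-y)$, this settles the first two cases.

In the third case, let $I$ be a set of fixed points of even cardinality, let $M$ be a square root of $\cO_X(\pi(I))$, and put $L_I=\cO_Y(I)\otimes\pi^*M^{-1}$. This is a $2$-torsion point of $P$, and its natural linearization acts by $-1$ exactly at the points of $I$. Twisting by a bundle $L\in P$ with $L^{r/2}\simeq L_I$ preserves the determinant. For one of the two isometries $L^r\simeq\cO_Y$, it changes the sign vector exactly on $I$. So the components of $\cR$ whose sign vectors have the same product are twists of each other, and there are $0$ or $2^{2n-1}$ of them.

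It remains to see that $\cS_1$ is not a twist of $\cS_0$. Let $F$ be a $K^-$-hermitian line bundle. The parity of $h^0(E\otimes F)$ is locally constant on $\cU_r(\cO^-)$ by \cite{Mu1}, and it separates $E_0$ from $E_1$ by \eqref{eq:hecke}.
\end{proof}

\section{Crossed $S$-matrices and twisted conformal blocks}
\label{sec:crossed}

\subsection{The twisted Verlinde formula}

Let $\cW$ be the set of dominant weights of $\fsl_r$ of level at most $k$. For $\lambda\in\cW$, let $V_\lambda$ be the simple $\fsl_r$-module and $\hat V_\lambda$ the integrable $\widehat{\fsl}_r$-module of level $k$. The normalized $S$-matrix $(S_{\lambda\mu})$ is symmetric and satisfies
\begin{equation}\label{eq:S}
  \sum_{\lambda\in\cW}S_{\lambda\mu}S_{\lambda\mu'}=\delta_{\mu^*,\mu'},\qquad S_{\lambda^*\mu}=S_{\lambda\mu^*}.
\end{equation}
We write $s_\mu(\lambda)=S_{\lambda\mu}/S_{0\mu}$. The untwisted conformal blocks on $\PP^1$ with weights $\bl=(\lambda_z)$ form a space of dimension
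\begin{equation}\label{eq:verlinde}
  N(\bl)=\sum_{\mu\in\cW}S_{0\mu}^2\prod_z s_\mu(\lambda_z).
\end{equation}

Let $\sigma$ act on $\fsl_r$ by $a\mapsto-J^{-1}\,{}^t\!aJ$. The fixed subalgebra $\fk$ is $\mathfrak{so}_r$ or $\mathfrak{sp}_r$. By expansion at $y$, the Lie algebra
\[
  \fs=\big(\fsl_r\otimes\cO(Y\setminus\{y,\sigma y\})\big)^\sigma
\]
embeds in $\fsl_r((t))$, and then in $\widehat{\fsl}_r$ by the residue theorem. The space of twisted conformal blocks of weight $\nu$ is the dual of $\hat V_\nu/\fs\hat V_\nu$.

Suppose that $n>0$. The parity hypothesis ensures that the twisted affine algebra at a fixed point has an integrable vacuum module of level $k$. Inserting this module at the fixed points does not change the blocks, by the propagation theorem of Hong and Kumar \cite{HK}. The normalized crossed $S$-matrix has its rows indexed by the weights $\mu=\mu^*$ and its columns by the twisted modules. We denote by $(S^\sigma_\mu)_\mu$ the column of the twisted vacuum module, which is self-dual. An involution always preserves a Borel subalgebra, so the main result of \cite{DM} applies.

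\begin{theorem}[\cite{HK,DM}]\label{thm:DM}
For any connected double cover with $2n\geq0$ fixed points over a curve of genus $g\geq0$, the dimension of $\hat V_\nu/\fs\hat V_\nu$ is
\[
  N_{g,n}(\nu)=\sum_{\mu=\mu^*}S_{0\mu}^{2-2g}\,s_\mu(\nu)\,\Big|\frac{S^\sigma_\mu}{S_{0\mu}}\Big|^{2n},
\]
where the last factor is omitted if $n=0$.
\end{theorem}

\subsection{Reduction to a submatrix}

A weight $\alpha\in\cW$ is \emph{spherical} if $V_\alpha^{\fk}\neq0$. By the Cartan--Helgason theorem, this space then has dimension $1$. If we write $\alpha$ as a partition with less than $r$ rows, it is spherical if and only if its rows are even when $\varepsilon=1$, and its columns are even when $\varepsilon=-1$.

\begin{lemma}\label{lem:submatrix}
Suppose that $n>0$ and set $m(\alpha)=N_{0,1}(\alpha)$. Then $m(\alpha)\in\{0,1\}$, it vanishes unless $\alpha$ is spherical, and
\[
  \sum_{\alpha\text{ spherical}}m(\alpha)s_\mu(\alpha)=
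  \begin{cases}
    |S^\sigma_\mu/S_{0\mu}|^2&\text{if }\mu=\mu^*,\\
    0&\text{otherwise.}
  \end{cases}
\]
\end{lemma}

\begin{proof}
Take $Y=\PP^1$. Every polar part at $y$ is that of an $\fsl_r$-valued rational function $a$ with no other pole, hence that of $a+\sigma(a)\in\fs$. Thus $\fs+\fsl_r[[t]]=\fsl_r((t))$, and $\hat V_\alpha/\fs\hat V_\alpha$ is a quotient of $V_\alpha/\fk V_\alpha$. This proves the assertions on $m(\alpha)$. For the formula, multiply the expression of $N_{0,1}(\alpha)$ in Theorem~\ref{thm:DM} by $s_\mu(\alpha)$, sum over $\alpha\in\cW$, and use \eqref{eq:S}.
\end{proof}

So we only need the spherical rows of the ordinary $S$-matrix. Let $\nu_0=0$ and let $\nu_1$ be the weight of $\mathrm{Sym}^k\C^r$. For $d\in\{0,1\}$, let $\cI_d$ be the set of tuples
\[
  (\nu_d;\ \lambda_1,\lambda_1^\dagger,\ldots,\lambda_g,\lambda_g^\dagger;\ \alpha_1,\ldots,\alpha_n)
\]
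of elements of $\cW$ in which the $\alpha_j$ are spherical and $\lambda_i^\dagger=\lambda_i^*$, with one exception: if $n=0$, we take $\lambda_1^\dagger=\lambda_1$. We set
\[
  R_d=\sum_{\bl\in\cI_d}N(\bl).
\]

\begin{proposition}\label{prop:expansion}
We have $N_{g,n}(\nu_d)\leq R_d$.
\end{proposition}

\begin{proof}
We compute $\sum_{\bl\in\cI_d}N(\bl)\prod_jm(\alpha_j)$ with \eqref{eq:verlinde}, one $\mu$ at a time. By \eqref{eq:S}, the sum over a pair $(\lambda,\lambda^*)$ gives $S_{0\mu}^{-2}$ and the sum over a pair $(\lambda,\lambda)$ gives $\delta_{\mu,\mu^*}S_{0\mu}^{-2}$. The sums over the $\alpha_j$ are given by Lemma~\ref{lem:submatrix}. Only the self-dual $\mu$ survive, and the total is $N_{g,n}(\nu_d)$. We conclude since $m(\alpha_j)\leq1$.
\end{proof}

\subsection{An upper bound for theta functions}

\begin{proposition}\label{prop:upper}
We have $h^0(\cS_d,\cL)\leq N_{g,n}(\nu_d)$, except possibly when $n>0$, $\varepsilon=1$ and $d=1$.
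\end{proposition}

The excluded case will not be needed, since $\cS_1$ is then a twist of $\cS_0$.

\begin{proof}
If $r=1$, both sides are $1$. Let $r\geq2$. Regluing $E_d$ at $y$, and dually at $\sigma y$, defines a formally smooth map from the affine Grassmannian of $\SL_r$ to $\cS_d$. The pullback of $\cL$ has level $k$, because $\widehat{\fsl}_r$ acts on $\fF$ with level $k$. Since $\cS_d$ is smooth and connected, the Borel--Weil theorem of Kumar and Mathieu \cite{Ku} gives an injection
\begin{equation}\label{eq:inject}
  H^0(\cS_d,\cL)\hookrightarrow\hat V_0^*.
\end{equation}
Here loops are written in a frame of $E_d$ at $y$. If we use the frame of $E_0$ instead, the module $\hat V_0$ becomes $\hat V_\nu$, where $\nu$ is $\nu_d$ or its dual. These two weights give the same value of $N_{g,n}$.

The algebra $\fs$ consists of infinitesimal automorphisms of $E_d$ over $X\setminus x$. Hence the image of \eqref{eq:inject} is killed by some lift of $\fs$ to $\widehat{\fsl}_r$. This lift differs from the standard one by a character of $\fs$, and we have to show that this character vanishes.

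As a Lie algebra over $\cO(X\setminus x)$, the algebra $\fs$ has fibres $\fsl_r$ and, at the branch points, $\fk\ltimes(\fsl_r/\fk)$. It is therefore perfect, unless $n>0$ and $\fk=\mathfrak{so}_2$. In that case $d=0$. Both lifts are invariant under a constant reflection in $\mathrm{O}_2$, since $\cL$ is pulled back from $\cU_2(\cO^+)$. This reflection acts by $-1$ on $\fs/[\fs,\fs]$, which is a quotient of $\fk\otimes\cO(X\setminus x)$. So the character vanishes again.
\end{proof}

\section{The pairing on a degenerate cover}
\label{sec:degenerate}

We now attach to every element of $\cI_d$ a block of the pairing.

\subsection{Reminders on the duality in genus zero}

In this section, partitions have at most $r$ rows and $k$ columns, and $\lambda'$ is the transpose of $\lambda$. A partition defines a weight in $\cW$, and its complement $\lambda^c$ in the rectangle defines the dual weight. Recall the decomposition into Schur modules
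\[
  \textstyle\bigwedge(\C^r\otimes\C^k)=\bigoplus_\lambda\mathbb{S}_\lambda\C^r\otimes\mathbb{S}_{\lambda'}\C^k .
\]

Let $Z$ be a finite subset of $D=\PP^1$ with at least three elements. We say that a bundle $F$ of rank $k$ on $D$ is \emph{admissible} if $H^0(F(-Z))=H^1(F)=0$. Then $A_F=\C^r\otimes H^0(F)$ is a subspace of $M_Z=\bigoplus_{z\in Z}\C^r\otimes F_z$. Its Pl\"ucker vector is an $\SL_r$-invariant element
\[
  \det A_F\in{\textstyle\bigwedge}M_Z=\bigoplus_{\bl}\ \bigotimes_{z\in Z}\mathbb{S}_{\lambda_z}\C^r\otimes\mathbb{S}_{\lambda'_z}F_z .
\]
Let $U(\bl)\subset(\bigotimes_z\mathbb{S}_{\lambda_z}\C^r)^{\SL_r}$ be the span of the contractions of the $\bl$-component of $\det A_F$ with the linear forms on $\bigotimes_z\mathbb{S}_{\lambda'_z}F_z$, for all admissible $F$.

\begin{theorem}[\cite{Ou}, see also \cite{NT}]\label{thm:genus0}
For every tuple of partitions $\bl$, the dimension of $U(\bl)$ is $N(\bl)$.
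\end{theorem}

\begin{remark}
The usual form of this theorem says that the theta functions attached to the parabolic bundles $F$ of rank $k$ with $r\chi(F)=\sum_z|\lambda_z|$ span the space of parabolic theta functions for $\SL_r$ of level $k$ and weights $\bl$. That space has dimension $N(\bl)$. To obtain the form above, restrict to the dense open substack where the $\SL_r$-bundle is trivial. There, the theta function of $F$ is zero if $F$ is not admissible. Otherwise it is the contraction of $\det A_F$ with the extremal vectors given by the flags of $F$.
\end{remark}

\subsection{The degenerate cover}

We take $Z=\{y,a_1,b_1,\ldots,a_g,b_g,c_1,\ldots,c_n\}$. Let $D'$ be a second copy of $D$, and let $\sigma$ exchange $D$ and $D'$. We form a connected nodal curve $Y_0$ from $D\sqcup D'$ by the identifications
\[
  a_i\sim b_i,\qquad a'_i\sim b'_i,\qquad c_j\sim c'_j,
\]
with one exception: if $n=0$, the pair $i=1$ is glued by $a_1\sim b'_1$ and $a'_1\sim b_1$. We call this pair \emph{crossed}, and the others \emph{straight}.

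Hermitian bundles on $Y_0$ are defined as before, using the dualizing sheaf in place of $K_Y$. An $\cO^\varepsilon$-hermitian bundle amounts to a bundle $E$ on $D$ together with the following gluing data:
\begin{itemize}
\item an isomorphism $E_{a_i}\simeq E_{b_i}$ for each straight pair;
\item a perfect pairing $E_{a_1}\otimes E_{b_1}\to\C$ for the crossed pair;
\item a non-degenerate $\varepsilon$-symmetric form on each $E_{c_j}$.
\end{itemize}
A $K^\varepsilon$-hermitian bundle has the same description, with $(-\varepsilon)$-symmetric forms. If its restriction to $D$ is $F$, its restriction to $D'$ is $F^*\otimes K_D(Z)$.

The bundle $E_d$ makes sense on $Y_0$. The group $G=\prod_{z\neq y}\SL_r$ acts on its gluing data, and this defines a family of bundles $hE_d$, for $h\in G$, with fixed determinant. We also fix once and for all gluing data for the spaces $\C^k$. Then an admissible $F$, together with frames of the fibres $F_z$, defines a $K^\varepsilon$-hermitian bundle on $Y_0$, which we still denote by $F$.

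Put $M=\C^r\otimes F$ on $D$. The sheaf $E_d\otimes F$ on $Y_0$ consists of the pairs of sections of $M$ and $M^*\otimes K_D(Z)$ whose values and residues lie in a maximal isotropic subspace $\Gamma$ of $M_Z\oplus M_Z^*$. This subspace is a direct sum of local terms. Its pure spinor $\gamma\in\bigwedge M_Z^*$ is the product of the following factors:
\begin{itemize}
\item at $y$, the scalar $1$ if $d=0$, and a generator of $\det(e_1^*\otimes F_y^*)$ if $d=1$;
\item at a straight pair, the Pl\"ucker vector of the annihilator of the graph of $M_{a_i}\simeq M_{b_i}$;
\item at the crossed pair, $\exp\beta$, where $\beta\in M_{a_1}^*\otimes M_{b_1}^*$ is the product of the two pairings;
\item at $c_j$, $\exp\beta$, where $\beta\in\bigwedge^2M_{c_j}^*$ is the product of the two forms.
\end{itemize}
We define a function on $G$ by $f_F(h)=\langle\det A_F,h\gamma\rangle$.

\begin{lemma}\label{lem:spinor}
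The canonical section of the inverse determinant of $R\Gamma(Y_0,hE_d\otimes F)$ is a non-zero constant multiple of $f_F(h)^2$.
\end{lemma}

\begin{proof}
Line bundles on $G$ are trivial and invertible functions are constant, so the statement makes sense. As $F$ is admissible, $M$ and $M^*\otimes K_D(Z)$ have no $H^1$, and the residues identify $H^0(M^*\otimes K_D(Z))$ with the annihilator $A_F^\perp$. The cohomology is therefore computed by
\[
  A_F\oplus A_F^\perp\longrightarrow(M_Z\oplus M_Z^*)/h\Gamma .
\]
The determinant of the pairing between two maximal isotropic subspaces is the square of the pairing between their pure spinors. Here these are $\det A_F$ and $h\gamma$.
\end{proof}

\subsection{Extracting the blocks}

We denote by $\gamma_{\bl}$ the component of $\gamma$ indexed by a tuple of partitions $\bl$.

\begin{lemma}\label{lem:support}
Every element of $\cI_d$ is represented by a tuple of partitions $\bl$ such that $\gamma_{\bl}\neq0$.
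\end{lemma}

\begin{proof}
We treat each factor of $\gamma$ separately. At $y$, it lies in the component of the empty partition if $d=0$, and of $(k)$ if $d=1$.

At a straight pair, it is, up to signs depending on the degree, the tensor of the perfect pairing given by the wedge product. So it has a non-zero component $(\lambda,\lambda^c)$ for every $\lambda$. At the crossed pair, it is the perfect pairing between $\bigwedge M_{a_1}$ and $\bigwedge M_{b_1}$ induced by $\beta$. So it has a non-zero component $(\lambda,\lambda)$ for every $\lambda$.

At $c_j$, suppose that $\varepsilon=-1$ and let $\alpha$ have even columns. Choose a basis $(e_u)$ of $\C^r$ made of consecutive symplectic pairs, and an orthonormal basis $(f_v)$ of $\C^k$. The wedge product of the $e_u\otimes f_v$, over the boxes $(u,v)$ of $\alpha$, is a highest weight vector of the $\alpha$-component. The value of $\exp\beta$ on it is the Pfaffian of $\beta$ on the span of these vectors. This span is an orthogonal sum over the columns of $\alpha$, and each summand is non-degenerate because the column is even. The value is thus non-zero. If $\varepsilon=1$, exchange the two spaces, and rows with columns.
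\end{proof}

\begin{proposition}\label{prop:blocks}
The functions $f_F$ span a space of dimension at least $R_d$.
\end{proposition}

\begin{proof}
In the chosen frames, $\gamma$ does not depend on $F$. Changing the frames amounts to letting $G'=\prod_{z\neq y}\GL_k$ act on $\gamma$. The partition $\lambda_y$ is the same in all the non-zero $\gamma_{\bl}$, and $\mathbb{S}_{\lambda'_y}\C^k$ is a line. Hence the $G'$-modules $\bigotimes_z\mathbb{S}_{\lambda'_z}\C^k$ which occur are simple and pairwise non-isomorphic. If $\gamma_{\bl}\neq0$, the span of $G'\gamma$ therefore contains
\[
  (\xi_y\otimes\xi)\otimes\Big(\bigotimes_z\mathbb{S}_{\lambda'_z}\C^k\Big)^*
\]
for some non-zero $\xi_y\in(\mathbb{S}_{\lambda_y}\C^r)^*$ and $\xi\in(\bigotimes_{z\neq y}\mathbb{S}_{\lambda_z}\C^r)^*$. Consequently, the span of the $f_F$ contains the functions
\[
  h\longmapsto\langle u,\xi_y\otimes h\xi\rangle,\qquad u\in U(\bl).
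\]

Suppose that such a function vanishes. The vectors $h\xi$ span a simple $G$-module, so the contraction of $u$ with $\xi_y$ is zero. As $u$ is $\SL_r$-invariant, the same holds for all the translates of $\xi_y$, and $u=0$. By Theorem~\ref{thm:genus0}, we have found $N(\bl)$ independent matrix coefficients of the $G$-module $(\bigotimes_{z\neq y}V_{\lambda_z})^*$. Distinct elements of $\cI_d$ give non-isomorphic simple modules, so the result follows from Lemma~\ref{lem:support}.
\end{proof}

\subsection{Smoothing}

\begin{theorem}\label{thm:lower}
For given $g$ and $n$, there is a smooth cover for which $\rho_d\geq R_d$.
\end{theorem}

\begin{proof}
The pointed curve $(Y_0,y,\sigma y)$ is stable because $q>0$. Choose an equivariant smoothing over $B=\operatorname{Spec}\C[[s]]$. Near $c_j$ it has an equation $uv=s$, and $\sigma$ exchanges $u$ and $v$. The geometric generic fibre is then a connected cover of a curve of genus $g$, with $2n$ fixed points.

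The stacks of hermitian bundles on this family, with or without fixed determinant, are smooth over $B$. Indeed, by averaging over $\sigma$, lifts along a square-zero extension exist locally and are locally unique, and the obstruction to gluing them lies in the $H^2$ of a coherent sheaf on a curve.

Let $\cS_B$ be the component of $E_d$ in the stack with fixed determinant. The signs of the Pfaffians are locally constant, so the generic fibre of $\cS_B$ is $\cS_d$. Its special fibre is irreducible: the bundles on $D$ with a given determinant form an irreducible stack, and the gluing data with given determinants and signs form a single orbit of a product of special linear groups.

By Proposition~\ref{prop:blocks}, we can choose $F_1,\ldots,F_{R_d}$ on $Y_0$ such that the $f_{F_i}$ are independent. Extend these bundles over $B$, and let $\Delta_i\subset\cS_B$ be the closure of the divisor of $\theta_{F_i}$ on the generic fibre. By Lemma~\ref{lem:spinor}, the canonical section of the inverse determinant attached to $F_i$ is not identically zero on the special fibre. So $\theta_{F_i}\neq0$, and this canonical section has divisor $2\Delta_i$. By the same lemma, the pullback of $\Delta_i$ to $G$ is the divisor of $f_{F_i}$.

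The $\Delta_i$ are linearly equivalent on the generic fibre, by Lemma~\ref{lem:product} and Hilbert's Theorem 90. They are then linearly equivalent on $\cS_B$, because the special fibre is an irreducible principal divisor. After rescaling, the $\theta_{F_i}$ thus extend to sections of a single line bundle on $\cS_B$, whose pullbacks to $G$ are the $f_{F_i}$. A linear relation between them over $\C((s))$ could be scaled to have coefficients in $\C[[s]]$, not all divisible by $s$. It would then give a relation between the $f_{F_i}$.
\end{proof}

\section{Strange duality}
\label{sec:duality}

\subsection{The rank does not depend on the cover}

For \'etale covers, the next statement is a consequence of the flatness proved in \cite{BBMP}. We give a direct proof, following the idea of \cite{Bel2}, which also covers the ramified case.

\begin{proposition}\label{prop:constant}
For given $g$ and $n$, the rank $\rho_d$ is the same for all smooth pointed covers.
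\end{proposition}

\begin{proof}
We first express $\rho_d$ in the Fock module. Let $F\in\cU$. Frames of $E_d$ and $F$ at $y$ identify the space $H$ of \S\ref{sec:pfaffian} with
\[
  (\C^r\otimes\C^k)((t))\oplus(\C^r\otimes\C^k)^*((t))\,dt .
\]
The algebras $\widehat{\fsl}_r$ and $\widehat{\fgl}_k$ act on $\fF$, with levels $k$ and $r$, and commute. Let $V\simeq\hat V_0$ and $W$ be the modules they generate from $\Omega$. Let $\varphi_F$ be a non-zero linear form on $\fF/H_{\mathrm{out}}\fF$. Through the natural map $V\otimes W\to\fF$, it induces a map $W\to V^*$.

By the definition of $\theta$, its derivatives at $(E_d,F)$ along regluings at $y$ are the values of $\varphi_F$ on $V\otimes W$. Regluing is formally smooth over $\cU$, and $\cU$ is smooth. Hence, under \eqref{eq:inject}, the image of $W\to V^*$ is the span of the $\theta_{F'}$ for $F'$ in the component of $F$. By Lemma~\ref{lem:components} and \eqref{eq:swap}, there are two bundles $F_0,F_1$, which can be constructed in families, such that every component of $\cU$ contains one of them. So $\rho_d$ is the rank of
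\[
  \varphi=(\varphi_{F_0},\varphi_{F_1})\colon W\oplus W\longrightarrow V^*,
\]
and it is finite by Proposition~\ref{prop:upper}.

Now deform the cover, the point and the three bundles over $\C[[s]]$. Over the smooth affine curve $X\setminus x$, these deformations are formally trivial, again by averaging over $\sigma$. In the $s$-adic completion, the subspace $H_{\mathrm{out}}$ is therefore obtained from its value at $s=0$ by a product of three transformations congruent to $1$ modulo $s$. These are a change of the coordinate $t$, a loop in $\SL_r$ and a loop in $\GL_k$, any scalar factor being included in the last one. Only the last one depends on $F_i$.

The embedding of $\widehat{\fsl}_r\oplus\widehat{\fgl}_k$ in $\widehat{\fgl}_{rk}$ at level one is conformal \cite{Fr}. So a vector field acts on $\fF$, up to a scalar, as the sum of its Sugawara operators for $\widehat{\fsl}_r$ and $\widehat{\fgl}_k$ and of a scalar-valued current in $\widehat{\fgl}_k$. This last term accounts for the weights $0$ and $1$ of the two summands of $H$. The first term acts on $V$ and the other two act on $W$. By exponentiating, we obtain
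\[
  \varphi(s)={}^t\!A\circ\varphi(0)\circ(B_0\oplus B_1),
\]
where $A$ is an automorphism of $V[[s]]$ and $B_0,B_1$ are automorphisms of $W[[s]]$. The rank of $\varphi(s)$ over $\C((s))$ is thus the rank of $\varphi(0)$.

Finally, the moduli stack of pointed connected double covers with given $g$ and $n$ is smooth and irreducible. Each of its points lies on a Zariski dense formal arc, so each cover has the rank of the generic one.
\end{proof}

\begin{corollary}\label{cor:span}
For every cover and every $E\in\cU_r(\cO^\varepsilon)$, the sections $\theta_F$ span $H^0(\cS(E),\cL)$. In particular,
\[
  h^0(\cS(E),\cL)\leq h^0(\cU,\cM_E).
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:components} we may take $E=E_d$, with $d=0$ if $n>0$ and $\varepsilon=1$. Theorem~\ref{thm:lower} and Propositions~\ref{prop:constant}, \ref{prop:upper} and \ref{prop:expansion} give
\begin{equation}\label{eq:chain}
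  R_d\leq\rho_d\leq h^0(\cS_d,\cL)\leq N_{g,n}(\nu_d)\leq R_d,
\end{equation}
so these numbers are equal.
\end{proof}

\subsection{Letting the determinant vary}

We set
\[
  a=\sum_{d=0,1}h^0(\cS_d,\cL)\qquad\text{and}\qquad b=\sum_{d=0,1}h^0(\cU,\cM_{E_d}),
\]
and we denote by $a'$ and $b'$ the same numbers for the exchanged data \eqref{eq:swap}.

\begin{proposition}\label{prop:DT}
We have $b=2^{\varepsilon n}(r/k)^q\,a'$.
\end{proposition}

\begin{proof}
The determinants of the objects of $\cU$ form a coset of $\ker\Nm$ in $\Pic(Y)$. Let $Q$ be one of its components, $\cU_Q$ its preimage, and $\Phi$ the fibre of $\det\colon\cU_Q\to Q$ over some point.

Let $\mathcal{P}$ be a Poincar\'e bundle on $Y\times P$. Then $\mathcal{P}\otimes\sigma^*\mathcal{P}^{-1}$ is a family of $\cO^+$-hermitian line bundles, which represents multiplication by $2$ on $P$. Tensoring with it gives a cartesian square
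\[
  \begin{array}{ccc}
    \Phi\times P&\longrightarrow&\cU_Q\\
    \downarrow&&\downarrow\\
    P&\longrightarrow&Q
  \end{array}
\]
whose horizontal maps are finite \'etale of degree $(2k)^{2q}$.

On $\{F\}\times P$, the square of the pullback of $\cM_{E_d}$ is an inverse determinant of cohomology. Its isomorphism class does not depend on $F\in\Phi$, and its numerical class is $4rk\Theta$. By the seesaw principle, on each component of $\Phi\times P$ the pullback of $\cM_{E_d}$ is the external product of $\cM_{E_d}|_\Phi$ with a line bundle of class $2rk\Theta$. So the pullback to $P$ of $\det_*\cM_{E_d}$ is a sum of $h^0(\Phi,\cM_{E_d})$ ample line bundles of this class. It follows that $\det_*\cM_{E_d}$ has no higher cohomology, and that
\[
  h^0(\cU_Q,\cM_{E_d})=\frac{(2rk)^q\chi(\Theta)}{(2k)^{2q}}\,h^0(\Phi,\cM_{E_d})
  =\Big(\frac rk\Big)^q\frac{\chi(\Theta)}{2^q}\,h^0(\Phi,\cM_{E_d}).
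\]

Let $\tilde\Phi\to\Phi$ be the $\mu_2$-torsor of isometries from $\det F$ to a fixed hermitian line bundle. The direct image of its structure sheaf is $\cO\oplus\det F_y$. By \eqref{eq:hecke},
\[
  h^0(\Phi,\cM_{E_0})+h^0(\Phi,\cM_{E_1})=h^0(\tilde\Phi,\cM_{E_0}).
\]
The union of the $\tilde\Phi$, over the components $Q$, is the stack $\cR$ for the exchanged data, and $\cM_{E_0}$ is the corresponding line bundle $\cL$. By Lemma~\ref{lem:components}, its space of sections has dimension $a'$ if $n=0$. If $n>0$, this dimension is $2^{2n-1}a'$ for $\varepsilon=1$ and $a'/2$ for $\varepsilon=-1$. We conclude since $\chi(\Theta)/2^q$ is $1$ if $n=0$ and $2^{1-n}$ if $n>0$.
\end{proof}

\subsection{The duality theorem}

\begin{theorem}\label{thm:main}
Let $Y\to X$ be a double cover of smooth connected projective complex curves, \'etale or ramified, with non-zero Prym variety. Let $r,k\geq1$ and $\varepsilon=\pm1$ be such that $\cU_r(\cO^\varepsilon)$ and $\cU_k(K^\varepsilon)$ are non-empty. Then, for every $E\in\cU_r(\cO^\varepsilon)$, the Pfaffian section $\theta$ induces an isomorphism
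\[
  H^0(\cU_k(K^\varepsilon),\cM_E)^*\xrightarrow{\ \sim\ }H^0(\cS(E),\cL).
\]
For $E=E_0$, both spaces have dimension $\sum_{\mu=\mu^*}S_{0\mu}^{2-2g-2n}|S^\sigma_\mu|^{2n}$.
\end{theorem}

\begin{proof}
The map is surjective by Corollary~\ref{cor:span}. Applying this corollary and Proposition~\ref{prop:DT} to our data and to the exchanged data, we get
\[
  a\leq b=2^{\varepsilon n}(r/k)^q\,a'\leq2^{\varepsilon n}(r/k)^q\,b'=a .
\]
Hence $h^0(\cS_d,\cL)=h^0(\cU,\cM_{E_d})$ for both values of $d$, and the map is bijective for $E_0$ and $E_1$. The general case follows by Lemma~\ref{lem:components}, and the dimension is given by \eqref{eq:chain}.
\end{proof}

\begin{remark}
For $n=0$ and trivial determinant, this is the duality of \cite{BBMP}, stated on the moduli stacks. All the components of $\cU$ are included. A component on which $h^0(E\otimes F)$ is odd contributes nothing, since $\theta$ vanishes on it. For $n>0$, $\varepsilon=-1$ and $k=1$, we are in the setting of \cite{Ze2}.
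\end{remark}

\subsection{Examples}

Suppose that the cover is \'etale and that $k=1$. Then $S_{0\mu}=r^{-1/2}$ for every $\mu$. There is one self-dual weight if $r$ is odd, and there are two if $r$ is even. We find the dimensions $r^{g-1}$ and $2r^{g-1}$. They match the theta functions of level $r$ on the even translate of $P$, and on the even and odd translates together.

Still for an \'etale cover, take $g=2$, $r=3$ and $k=2$. The self-dual weights are $0$ and the highest root, with $S_{0\mu}^{-2}=3(5\pm\sqrt5)/2$. Both sides of the duality have dimension $15$, for $E_0$ as well as for $E_1$. For the exchanged data the two dimensions are $20$ and $0$, and indeed $15+15=\frac32\cdot20$.

Finally, let $n>0$, $\varepsilon=1$ and $r=k=2$. The involution of $\fsl_2$ is inner, and the twisted vacuum module corresponds to the two-dimensional representation. We have $(S_{0\mu})=(\frac12,\frac1{\sqrt2},\frac12)$ and $(|S^\sigma_\mu|)=(\frac1{\sqrt2},0,\frac1{\sqrt2})$, so both sides have dimension $2^{2g-1+n}$.

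\begin{thebibliography}{BBMP}

\bibitem[Abe]{Abe} T.~Abe, \emph{Strange duality for parabolic symplectic bundles on a pointed projective line}, Int. Math. Res. Not. (2008).

\bibitem[BBMP]{BBMP} T.~Baier, M.~Bolognesi, J.~Martens and C.~Pauly, \emph{The Prym--Hitchin connection and anti-invariant level-rank duality}, preprint.

\bibitem[BNR]{BNR} A.~Beauville, M.~S.~Narasimhan and S.~Ramanan, \emph{Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. \textbf{398} (1989).

\bibitem[BD]{BD} A.~Beilinson and V.~Drinfeld, \emph{Quantization of Hitchin's integrable system and Hecke eigensheaves}, preprint.

\bibitem[Bel1]{Bel1} P.~Belkale, \emph{The strange duality conjecture for generic curves}, J. Amer. Math. Soc. \textbf{21} (2008).

\bibitem[Bel2]{Bel2} P.~Belkale, \emph{Strange duality and the Hitchin/WZW connection}, J. Differential Geom. \textbf{82} (2009).

\bibitem[De]{De} T.~Deshpande, \emph{Modular categories, crossed $S$-matrices, and Shintani descent}, Int. Math. Res. Not. (2017).

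\bibitem[DM]{DM} T.~Deshpande and S.~Mukhopadhyay, \emph{Crossed modular categories and the Verlinde formula for twisted conformal blocks}, Camb. J. Math. \textbf{11} (2023), arXiv:1909.10799.

\bibitem[DT]{DT} R.~Donagi and L.~Tu, \emph{Theta functions for $\SL(n)$ versus $\GL(n)$}, Math. Res. Lett. \textbf{1} (1994).

\bibitem[Fr]{Fr} I.~Frenkel, \emph{Representations of affine Lie algebras, Hecke modular forms and Korteweg--de Vries type equations}, in Lecture Notes in Math. \textbf{933}, Springer, 1982.

\bibitem[He]{He} J.~Heinloth, \emph{Uniformization of $\mathcal{G}$-bundles}, Math. Ann. \textbf{347} (2010), 499--528.

\bibitem[HK]{HK} J.~Hong and S.~Kumar, \emph{Conformal blocks for Galois covers of algebraic curves}, Compos. Math. \textbf{159} (2023).

\bibitem[Ku]{Ku} S.~Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory}, Progr. Math. \textbf{204}, Birkh\"auser, 2002.

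\bibitem[La]{La} A.~Lacabanne, \emph{Crossed $S$-matrices and Fourier matrices for Coxeter groups with automorphism}, arXiv preprint (2019).

\bibitem[LS]{LS} Y.~Laszlo and C.~Sorger, \emph{The line bundles on the moduli of parabolic $G$-bundles over curves and their sections}, Ann. Sci. \'Ecole Norm. Sup. \textbf{30} (1997).

\bibitem[MO]{MO} A.~Marian and D.~Oprea, \emph{The level-rank duality for non-abelian theta functions}, Invent. Math. \textbf{168} (2007).

\bibitem[Mu1]{Mu1} D.~Mumford, \emph{Theta characteristics of an algebraic curve}, Ann. Sci. \'Ecole Norm. Sup. \textbf{4} (1971).

\bibitem[Mu2]{Mu2} D.~Mumford, \emph{Prym varieties I}, in Contributions to analysis, Academic Press, 1974.

\bibitem[NT]{NT} T.~Nakanishi and A.~Tsuchiya, \emph{Level-rank duality of WZW models in conformal field theory}, Comm. Math. Phys. \textbf{144} (1992).

\bibitem[Ou]{Ou} R.~Oudompheng, \emph{Rank-level duality for conformal blocks of the linear group}, J. Algebraic Geom. \textbf{20} (2011).

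\bibitem[Ze1]{Ze1} H.~Zelaci, \emph{Moduli spaces of anti-invariant vector bundles and twisted conformal blocks}, Math. Res. Lett. \textbf{26} (2019).

\bibitem[Ze2]{Ze2} H.~Zelaci, \emph{Strange duality at level one for alternating vector bundles}, preprint.

\end{thebibliography}

\end{document}
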